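\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof for invariant foliations]{A short proof of the characterization of invariant foliations and affine realizations for HJM models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tappe's characterization of invariant foliations for stochastic partial differential equations, and of its formulation through Riccati equations for HJM models. The proof rests on the fact that the graph of the generator remains closed when a finite dimensional space is added to it. A scaling argument then shows, under Tappe's standing assumptions, that an HJM model has an affine realization exactly when its volatility takes values in a finite dimensional space of quasi-exponential functions.
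\end{abstract}

\maketitle

\section{Introduction}

In the model of Heath, Jarrow and Morton (HJM) \cite{HJM}, the state of the bond market at time $t$ is a forward curve $r_t$. Written as a function of the time to maturity, it determines the zero coupon bond prices
\[
P(t,T) = \exp\bigg( -\int_0^{T-t} r_t(x)\,dx \bigg).
\]
Under a martingale measure, the curve evolves according to the HJMM (Heath--Jarrow--Morton--Musiela) equation
\begin{equation}\label{HJMM}
dr_t = \Big( \frac{d}{dx} r_t + \alpha_{\rm HJM}(r_t) \Big) dt + \sigma(r_t)\,dW_t, \qquad
\alpha_{\rm HJM}(h) = \sigma(h) \int_0^{\bullet} \sigma(h)(\eta)\,d\eta .
\end{equation}
This is a stochastic partial differential equation (SPDE), and one would like to know when finitely many state variables describe its solutions. Bj\"ork and Svensson \cite{BS}, Bj\"ork and Land\'en \cite{BL}, and Filipovi\'c and Teichmann \cite{FT} answered this question by Lie algebraic methods.

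Tappe \cite{T10} gave a more direct treatment. He studies families of parallel affine spaces $\psi(t)+V$ with $\dim V<\infty$, called foliations, which the solution does not leave. His main theorem \cite[Thm.~2.11]{T10} characterizes the invariant foliations of a semilinear SPDE with generator $A$ by tangency conditions. For (\ref{HJMM}) these become a system of Riccati equations \cite[Thm.~5.3]{T10}, from which he derives criteria for the existence of an affine realization \cite[Props.~6.1, 6.2]{T10}.

The difficulty in the main theorem is that $A$ is unbounded: one has to prove that the leaves lie in its domain. In \cite{T10}, Gerschgorin's theorem is used to construct coordinates on $V$ from vectors in $\D(A^*)$. The solution is transported to $\R^d$, identified with the solution of an auxiliary equation, transported back by It\^o's formula, and compared with the weak formulation. The later versions of the theorem in \cite{T12,T15,T16} refer to this proof. Curved submanifolds are treated by Filipovi\'c \cite{F00,F01}, to whom the passage to coordinates goes back, in \cite{FTT}, and, by means of a support theorem, by Nakayama \cite{N}.

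The present paper proves all four results of \cite{T10} just mentioned, at full strength and without using any result from that paper. There are three simplifications:
\begin{itemize}
\item For the main theorem (Theorem \ref{thm-main}), we test the equation once, against vectors normal to $V$. The tested process is deterministic, and an orthogonal complement in $H\times H$ then gives the domain condition and both tangency conditions together. This direction needs no coordinates, no auxiliary equation and no It\^o formula.
\item Both directions of the Riccati characterization (Theorem \ref{thm-Riccati}) are read off from a single identity.
\item The necessity of quasi-exponential volatility (Theorem \ref{thm-real}) follows by dividing the drift condition by $n$ and letting $n\to\infty$. This replaces the Riccati equations and the case distinction in the proof of \cite[Prop.~6.1]{T10}, and it removes the hypotheses on derivatives made there.
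\end{itemize}

Normal vectors are a standard tool for invariance problems; see \cite{AT} and its references for equations without an unbounded operator. Our Lemma \ref{lemma-graph} is von Neumann's graph proof of $A^{**}=A$, see \cite[Thm.~13.12]{Rudin}, applied to an enlarged graph. The constructions which establish sufficiency in Theorems \ref{thm-main} and \ref{thm-real} are those of \cite{T10,T15,T16}, and we include them for completeness.

Sections \ref{sec-fol} and \ref{sec-real} deal with invariant foliations and affine realizations for general SPDEs. Section \ref{sec-space} describes the space of forward curves. Sections \ref{sec-HJMM-fol} and \ref{sec-HJMM-real} treat the HJMM equation and are independent of each other. Section \ref{sec-concl} concludes.

\section{Invariant foliations for semilinear SPDEs}\label{sec-fol}

In this section, we prove the main theorem. Let $W$ be a real Wiener process on a stochastic basis with the usual conditions. Let $A$ generate a $C_0$-semigroup $(S_t)_{t\ge0}$ on a separable real Hilbert space $H$; in particular, $A$ is closed and densely defined. We consider
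\begin{equation}\label{SPDE}
dr_t = (Ar_t+\alpha(r_t))\,dt+\sigma(r_t)\,dW_t ,
\end{equation}
and write $\nu(h):=Ah+\alpha(h)$ for $h\in\D(A)$.

\begin{assumption}\label{ass-SPDE}
The maps $\alpha,\sigma:H\to H$ are Lipschitz continuous.
\end{assumption}

In \cite{T10} they are also of class $C^1$; as in \cite{T12}, this is not needed here. By \cite[Thms.~6.5, 7.4]{DZ}, for each $h\in H$ there is a unique \emph{weak solution} starting at $h$. This is a continuous adapted process $r$ such that for each $\xi\in\D(A^*)$, almost surely for all $t\geq0$,
\begin{equation}\label{weak}
\la\xi,r_t\ra=\la\xi,h\ra+\int_0^t\big(\la A^*\xi,r_s\ra+\la\xi,\alpha(r_s)\ra\big)ds+\int_0^t\la\xi,\sigma(r_s)\ra\,dW_s .
\end{equation}
A \emph{strong solution} takes values in $\D(A)$ and satisfies (\ref{SPDE}) as an integral equation in $H$. Every strong solution is a weak solution.

\begin{definition}
Let $V\subset H$ be a finite dimensional subspace. A \emph{foliation generated by $V$} is a family $\M_t=\psi(t)+V$, $t\ge0$, with a \emph{parametrization} $\psi\in C^1(\R_+;H)$. Its \emph{tangent spaces} are $T\M_t:=\psi'(t)+V$. It is \emph{invariant} for (\ref{SPDE}) if, for all $t_0\ge0$ and $h\in\M_{t_0}$, the weak solution starting at $h$ satisfies $\mathbb{P}(r_t\in\M_{t_0+t})=1$ for all $t\ge0$.
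\end{definition}

We fix a foliation generated by $V$ and any parametrization $\psi$, and introduce the following subspace of $H\times H$:
\[
G:=\{(h,g)\in\D(A)\times H : g-Ah\in V\}.
\]

\begin{lemma}\label{lemma-graph}
A pair $(h,g)\in H\times H$ belongs to $G$ if and only if
\[
\la A^*\xi,h\ra=\la\xi,g\ra\quad\text{for all }\xi\in\D(A^*)\cap V^\perp .
\]
Moreover, the map $G\to H$, $(h,g)\mapsto Ah$ is continuous.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of $A$. Then $G=\Gamma+(\{0\}\times V)$ is the sum of a closed subspace and a finite dimensional one, so it is closed. By the definition of the adjoint, $\Gamma^\perp=\{(A^*\xi,-\xi):\xi\in\D(A^*)\}$, and therefore
\[
G^\perp=\{(A^*\xi,-\xi):\xi\in\D(A^*)\cap V^\perp\}.
\]
The first claim is thus the identity $G=G^{\perp\perp}$. The linear map $G\to V$, $(h,g)\mapsto g-Ah$ has finite rank and the closed kernel $\Gamma$. Hence it is continuous, which gives the second claim.
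\end{proof}

The following is \cite[Thm.~2.11]{T10}. We denote by $\pi_{V^\perp}$ the orthogonal projection onto $V^\perp$, which maps each leaf to a single point.

\begin{theorem}\label{thm-main}
The foliation $(\M_t)_{t\ge0}$ is invariant for (\ref{SPDE}) if and only if
\begin{equation}\label{tangent}
h\in\D(A),\qquad \nu(h)\in T\M_t,\qquad \sigma(h)\in V
\end{equation}
for all $t\ge0$ and $h\in\M_t$. In this case, the maps $t\mapsto A\psi(t)$ and $t\mapsto A(\pi_{V^\perp}\M_t)$ are continuous, and every weak solution starting on a leaf is a strong solution.
\end{theorem}

\begin{proof}
By the definition of $G$, the conditions (\ref{tangent}) say precisely that
\begin{equation}\label{in-G}
\big(h,\psi'(t)-\alpha(h)\big)\in G\qquad\text{and}\qquad\big(0,\sigma(h)\big)\in G .
\end{equation}

``$\Rightarrow$'': Let $r$ be the weak solution starting at $h\in\M_{t_0}$, and let $\xi\in\D(A^*)\cap V^\perp$. By invariance and path continuity, almost surely $\la\xi,r_t\ra=\la\xi,\psi(t_0+t)\ra$ for all $t$. This is a $C^1$-function, so its quadratic variation, which by (\ref{weak}) equals $\int_0^t\la\xi,\sigma(r_s)\ra^2ds$, is zero. As the integrand is continuous, we get $\la\xi,\sigma(h)\ra=0$. Moreover, the stochastic integral in (\ref{weak}) vanishes, and differentiating (\ref{weak}) at $t=0$ gives
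\[
\la A^*\xi,h\ra=\la\xi,\psi'(t_0)-\alpha(h)\ra .
\]
Now Lemma \ref{lemma-graph} yields (\ref{in-G}) at time $t_0$.

``$\Leftarrow$'': By (\ref{in-G}), the continuous curve $(\psi,\psi'-\alpha(\psi))$ runs in $G$, so $A\psi$ is continuous by Lemma \ref{lemma-graph}. This applies to every parametrization, in particular to $t\mapsto\pi_{V^\perp}\M_t$. Furthermore, $V=\M_0-\M_0\subset\D(A)$, and $A$ is bounded on $V$ because $\dim V<\infty$. Let $h\in\M_{t_0}$ and consider the equation
\[
dY_t=\big(\nu(\psi(t_0+t)+Y_t)-\psi'(t_0+t)\big)dt+\sigma(\psi(t_0+t)+Y_t)\,dW_t
\]
in $V$, with $Y_0=h-\psi(t_0)$. Its coefficients take values in $V$ by (\ref{tangent}). They are continuous, and Lipschitz continuous in the state uniformly in time. Hence this finite dimensional equation has a solution $Y$ on $\R_+$. The process $r_t:=\psi(t_0+t)+Y_t\in\M_{t_0+t}$ satisfies $r_0=h$ and $dr_t=\nu(r_t)dt+\sigma(r_t)dW_t$. So it is a strong solution, and by uniqueness it is the weak solution starting at $h$.
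\end{proof}

\section{Affine realizations for semilinear SPDEs}\label{sec-real}

In this section, we draw two consequences from Theorem \ref{thm-main}. Assumption \ref{ass-SPDE} remains in force.

\begin{definition}
The SPDE (\ref{SPDE}) has an \emph{affine realization} generated by a finite dimensional subspace $V$ if every $h_0\in\D(A)$ lies on the initial leaf $\M_0$ of some invariant foliation generated by $V$.
\end{definition}

\begin{definition}
A subspace $U$ is \emph{$A$-invariant} if $U\subset\D(A)$ and $AU\subset U$. An element $h\in\bigcap_n\D(A^n)$ is \emph{quasi-exponential} if $\operatorname{span}\{A^nh:n\ge0\}$ is finite dimensional.
\end{definition}

Thus finitely many elements are quasi-exponential if and only if they lie in a common finite dimensional $A$-invariant subspace.

\begin{proposition}\label{prop-nec}
Suppose that $\alpha$ is bounded. If some foliation generated by $V$ is invariant for (\ref{SPDE}), then $V$ is $A$-invariant.
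\end{proposition}

\begin{proof}
Let $h\in\M_0$ and $v\in V$. By Theorem \ref{thm-main}, we have $v\in\D(A)$ and
\[
Av+\frac{\alpha(h+nv)-\alpha(h)}{n}=\frac{\nu(h+nv)-\nu(h)}{n}\in V,\qquad n\in\mathbb{N}.
\]
Since $V$ is closed, letting $n\to\infty$ gives $Av\in V$.
\end{proof}

For drifts which are constant along the leaves, this conclusion appears in \cite[Thm.~4.1]{T12} and \cite[Thm.~1.3]{T15}. The next statement corresponds to \cite[Cor.~1.2]{T15}.

\begin{proposition}\label{prop-suff}
If a finite dimensional $A$-invariant subspace $V$ contains $\alpha(H)$ and $\sigma(H)$, then it generates an affine realization.
\end{proposition}

\begin{proof}
For $h_0\in\D(A)$, the curve $\psi(t):=S_th_0$ is of class $C^1$, lies in $\D(A)$ and satisfies $\psi'=A\psi$. For $v\in V$ and $h=\psi(t)+v$ we get $\nu(h)-\psi'(t)=Av+\alpha(h)\in V$. Hence (\ref{tangent}) holds.
\end{proof}

\section{The space of forward curves}\label{sec-space}

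In this section, we recall the state space for (\ref{HJMM}). For $\beta>0$, let $H_\beta$ consist of the absolutely continuous functions $h:\R_+\to\R$ with
\[
\|h\|_\beta^2:=h(0)^2+\int_0^\infty h'(x)^2e^{\beta x}dx<\infty .
\]
We use the following facts from \cite[Sec.~5.1]{F01}. The space $H_\beta$ is a separable Hilbert space. The shifts $S_th=h(t+\cdot)$ form a $C_0$-semigroup on it, with generator $A=\frac{d}{dx}$ and $\D(A)=\{h\in H_\beta:h'\in H_\beta\}$. Every $h\in H_\beta$ has a limit $h(\infty)$, and $H_\beta^0:=\{h\in H_\beta:h(\infty)=0\}$ is a closed subspace.

We write $\I g:=\int_0^\bullet g(\eta)d\eta$. The map $\I:H_\beta\to C(\R_+)$ is injective. The next lemma is a bilinear form of the drift estimate in \cite[Sec.~5.1]{F01}.

\begin{lemma}\label{lemma-bilinear}
The map $(f,g)\mapsto f\,\I g$ is a continuous bilinear map from $H_\beta^0\times H_\beta^0$ to $H_\beta$.
\end{lemma}

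\begin{proof}
Let $\|f\|_\beta,\|g\|_\beta\le1$. The Cauchy--Schwarz inequality gives $|g(x)|=|\int_x^\infty g'|\le\beta^{-1/2}e^{-\beta x/2}$, and the same bound holds for $f$. In particular, $|\I g|\le2\beta^{-3/2}$. The function $f\,\I g$ vanishes at $0$ and has the derivative $f'\,\I g+fg$. In $L^2(e^{\beta x}dx)$, these two terms have norms at most $2\beta^{-3/2}$ and $\beta^{-3/2}$.
\end{proof}

\section{Invariant foliations for the HJMM equation}\label{sec-HJMM-fol}

In this section, we translate Theorem \ref{thm-main} into Riccati equations. For the rest of the paper, $H=H_\beta$ and $A=\frac{d}{dx}$, and we assume the following.

\begin{assumption}\label{ass-HJMM}
The volatility $\sigma:H_\beta\to H_\beta^0$ is bounded, Lipschitz continuous and of class $C^1$.
\end{assumption}

This is \cite[Assumption 5.1]{T10}, except that there $\sigma$ must take values in the smaller space $H_{\beta'}^0$ for some $\beta'>\beta$. By Lemma \ref{lemma-bilinear}, the drift $\alpha_{\rm HJM}=\sigma\,\I\sigma$ is also bounded, Lipschitz continuous and of class $C^1$. Hence Sections \ref{sec-fol} and \ref{sec-real} apply.

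Let $\M_t=\psi(t)+V$ be a foliation, let $\lambda_1,\ldots,\lambda_d$ be a basis of $V$, and set
\[
\Lambda_i:=\I\lambda_i,\qquad h(t,y):=\psi(t)+\sum_{i=1}^dy_i\lambda_i,\qquad (t,y)\in\R_+\times\R^d .
\]
The $\Lambda_i$ are linearly independent. We write $\partial_k:=\partial/\partial y_k$, and denote by $C^{0,1}$ the space of continuous maps $\R_+\times\R^d\to\R^d$ with continuous derivatives $\partial_1,\ldots,\partial_d$.

\begin{remark}\label{rem-notation}
The statement of the theorem requires some notation. Given $\mu,\gamma\in C^{0,1}$, choose $E_1\subset\{1,\ldots,d\}$ containing every $i$ with $\gamma_i\not\equiv0$, and let $E:=\{(i,j)\in E_1\times E_1:i\le j\}$. For $e=(i,j)\in E$ put
\[
\Lambda_e:=\Lambda_i\Lambda_j,\qquad
\gamma_e:=\begin{cases}\gamma_i\gamma_j,& i<j,\\ \frac12\gamma_i^2,& i=j.\end{cases}
\]
Choose $D\subset E$ such that the $\Lambda_e$, $e\in D$, extend $\Lambda_1,\ldots,\Lambda_d$ to a basis of the span of all $\Lambda_i$ and all $\Lambda_e$, $e\in E$. For $q\in E\setminus D$ write $\Lambda_q=\sum_{i=1}^dc_i^q\Lambda_i+\sum_{e\in D}c_e^q\Lambda_e$, and define
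\[
f_i:=-\mu_i+\sum_{q\in E\setminus D}c_i^q\gamma_q,\qquad
g_e:=\gamma_e+\sum_{q\in E\setminus D}c_e^q\gamma_q .
\]
In other words, $f_i$ and $g_e$ are the coordinates in the expansion
\begin{equation}\label{expansion}
\frac12\bigg(\sum_{i=1}^d\gamma_i\Lambda_i\bigg)^2-\sum_{i=1}^d\mu_i\Lambda_i=\sum_{i=1}^df_i\Lambda_i+\sum_{e\in D}g_e\Lambda_e .
\end{equation}
In \cite{T10}, the diagonal and the off-diagonal pairs in $D$ are listed separately as $D_1$ and $D_2$. Up to this notation, the following equivalence is \cite[Thm.~5.3]{T10}. It holds for every choice of $E_1$ and $D$.
\end{remark}

\begin{theorem}\label{thm-Riccati}
The foliation $(\M_t)_{t\ge0}$ is invariant for (\ref{HJMM}) if and only if there are $\mu,\gamma\in C^{0,1}$ with the following properties.
\begin{enumerate}
\item The domain $\D(A)$ contains $\psi(\R_+)$ and $\lambda_1,\ldots,\lambda_d$, and we have $\sigma(h(t,y))=\sum_{i}\gamma_i(t,y)\lambda_i$ for all $(t,y)$.
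\item We have $\nu(\psi(t))=\psi'(t)+\sum_i\mu_i(t,0)\lambda_i$ for all $t\geq0$.
\item For $i,k=1,\ldots,d$ and $e\in D$, the functions $\partial_kf_i$ and $\partial_kg_e$ are constants $a_i^k$ and $b_e^k$, and the Riccati equations
\begin{equation}\label{Riccati}
\frac{d}{dx}\Lambda_k+\sum_{i=1}^da_i^k\Lambda_i+\sum_{e\in D}b_e^k\Lambda_e=\lambda_k(0),\qquad k=1,\ldots,d
\end{equation}
are satisfied.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm-main}, invariance means that there are maps $\mu,\gamma$ such that (1) holds and
\[
\rho(t,y):=\nu(h(t,y))-\psi'(t)-\sum_{i=1}^d\mu_i(t,y)\lambda_i
\]
vanishes identically. Such maps belong to $C^{0,1}$, because $A\psi$ is continuous and $\alpha_{\rm HJM},\sigma$ are of class $C^1$. So let $\mu,\gamma\in C^{0,1}$ be given such that (1) holds. We have to show that $\rho\equiv0$ is equivalent to (2) and (3).

Condition (2) says that $\rho(t,0)=0$ for all $t$. Since $\I\alpha_{\rm HJM}=\frac12(\I\sigma)^2$, the expansion (\ref{expansion}) gives
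\[
\I\rho=\I(A\psi-\psi')+\sum_{k=1}^dy_k(\lambda_k-\lambda_k(0))+\sum_{i=1}^df_i\Lambda_i+\sum_{e\in D}g_e\Lambda_e .
\]
As $\I$ is injective, $\rho$ is independent of $y$ if and only if, for all $k$ and $(t,y)$,
\[
\lambda_k+\sum_{i=1}^d\partial_kf_i(t,y)\Lambda_i+\sum_{e\in D}\partial_kg_e(t,y)\Lambda_e=\lambda_k(0).
\]
By linear independence, the coefficients in such an identity cannot depend on $(t,y)$. Hence this is exactly condition (3).
\end{proof}

\begin{remark}
Integrating in $x$ and differentiating in $y$ is also how necessity is obtained in \cite{T10}. Applying these steps to $\rho$ makes them reversible, so the separate computation for sufficiency is not needed.
\end{remark}

\begin{remark}\label{rem-linear}
For an invariant foliation, all $b_e^k$ are in fact zero. Indeed, Proposition \ref{prop-nec} gives $\lambda_k'\in V$, so $\lambda_k-\lambda_k(0)$ is a linear combination of $\Lambda_1,\ldots,\Lambda_d$ alone.
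\end{remark}

\section{Affine realizations for the HJMM equation}\label{sec-HJMM-real}

In this section, we determine all volatilities satisfying Assumption \ref{ass-HJMM} which admit an affine realization.

\begin{theorem}\label{thm-real}
The HJMM equation (\ref{HJMM}) has an affine realization if and only if $\operatorname{span}\sigma(H_\beta)$ is finite dimensional and consists of quasi-exponential functions.
\end{theorem}

\begin{proof}
``$\Rightarrow$'': Let $V$ generate the realization. Theorem \ref{thm-main} gives $\sigma(\D(A))\subset V$, hence $\sigma(H_\beta)\subset V$ by density and continuity. Since $\alpha_{\rm HJM}$ is bounded, $V$ is $A$-invariant by Proposition \ref{prop-nec}. So all its elements are quasi-exponential.

``$\Leftarrow$'': Let $U$ be the span of all $A^n\sigma(h)$ with $n\ge0$ and $h\in H_\beta$. It is finite dimensional and $A$-invariant. It lies in $H_\beta^0$, because for $u\in\D(A)$ the function $u'$ is square integrable and has a limit at infinity. By Lemma \ref{lemma-bilinear},
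\[
V:=U+\operatorname{span}\{f\,\I g:f,g\in U\}
\]
is a finite dimensional subspace of $H_\beta$. It contains $\sigma(H_\beta)$ and $\alpha_{\rm HJM}(H_\beta)$, and it is $A$-invariant, because
\[
(f\,\I g)'=f'\,\I g+f\,\I(g')+g(0)f\in V,\qquad f,g\in U .
\]
Proposition \ref{prop-suff} completes the proof.
\end{proof}

\begin{corollary}\label{cor-real}
Suppose that $\sigma(h)=\sum_{i=1}^p\Phi_i(h)\lambda_i$ with real-valued maps $\Phi_i$ and $\lambda_1,\ldots,\lambda_p\in H_\beta^0$.
\begin{enumerate}
\item If $\lambda_1,\ldots,\lambda_p$ are quasi-exponential, then (\ref{HJMM}) has an affine realization.
\item The converse holds, provided that $\sigma(h_1),\ldots,\sigma(h_p)$ are linearly independent for some $h_1,\ldots,h_p\in H_\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\operatorname{span}\sigma(H_\beta)\subset\operatorname{span}\{\lambda_1,\ldots,\lambda_p\}$, with equality in case (2).
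\end{proof}

\begin{remark}
Statement (1) is \cite[Prop.~6.2]{T10}. Statement (2) is \cite[Prop.~6.1]{T10}, without the two alternative hypotheses imposed there on the first or second derivatives of the products $\Phi_i\Phi_j$. The case $p=1$ contains the criteria for constant direction volatility and constant volatility in \cite[Secs.~7, 8]{T10}.
\end{remark}

\begin{remark}
Proposition \ref{prop-nec} uses that the drift is bounded and that the leaves are whole affine spaces. Both hold in the HJMM setting of \cite{T10}, so the exceptions of Cox--Ingersoll--Ross type discussed there do not occur under its standing assumptions. The Cox--Ingersoll--Ross model itself has a square root volatility and lives on half spaces. It is not covered by Assumption \ref{ass-HJMM}, and we refer to \cite{T16} for a framework which includes it.
\end{remark}

\section{Conclusion}\label{sec-concl}

The domain and tangency conditions for an invariant foliation say that two pairs of vectors belong to the closed subspace $G$. Testing the SPDE against normal vectors shows that these pairs are orthogonal to $G^\perp$, and this is the whole proof of necessity. For the HJMM equation, the Riccati equations are the integrated drift condition written in a basis. Since the volatility is bounded, they are linear, and affine realizations exist exactly in the quasi-exponential case.

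\end{document}
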